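\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sg}[1]{\|#1\|_{\psi_2}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title{A sharp additive law for level sets of Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G15, 60G70}
\keywords{Gaussian fields, level sets, extreme values, superconcentration}

\begin{abstract}
Chatterjee, Dembo and Ding showed that level sets of non-degenerate Gaussian fields obey an asymptotic additive law. We prove a non-asymptotic form of this law, valid for every field and at every level up to the maximum. Its defect in the mean is only logarithmic, and independent variables are the worst case, including the leading constant. We also identify the fluctuations around the law and deduce a characterization of superconcentration.
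\end{abstract}

\maketitle

\section{Introduction}

This note concerns the size of the level sets of a mean zero Gaussian field, where size is measured by the expected maximum. Given such a field $\{\eta_v: v\in V\}$ on a finite set, put
\[
M=\max_{v\in V}\eta_v,\qquad m=\E M,\qquad \sigma^2=\max_{v\in V}\E\eta_v^2>0,\qquad g(S)=\E\big[\max_{v\in S}\eta_v\big],
\]
with $g(\emptyset)=0$. For a random set $S$, we write $g(S)$ for the value of the deterministic function $g$ at $S$. A sequence of fields is \emph{non-degenerate} if $m/\sigma\to\infty$. Chatterjee, Dembo and Ding \cite[Theorem 1.1]{CDD} proved that along such a sequence, for fixed $0<\alpha<1$, the sets $U_\alpha=\{v:\eta_v\ge\alpha m\}$ satisfy
\begin{equation}\label{eq:cdd}
g(U_\alpha)^2=(1-\alpha^2)m^2+o(m^2)\quad\mbox{in probability.}
\end{equation}
In order to reach the very top of the field, we measure depth from the actual maximum:
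\[
L_\alpha=\{v\in V:\eta_v\ge M-(1-\alpha)m\},\qquad r_\alpha=\sqrt{1-\alpha^2}\,m,\qquad 0\le\alpha\le1 .
\]
Our main result determines the worst possible defect in the additive law, at all levels and with no assumption on the field. We write $\log_+x=\log\max\{x,1\}$.

\begin{theorem}\label{thm:main}
For each $\epsilon>0$ there is $C_\epsilon<\infty$ such that, for every field and every $\alpha\in[0,1]$,
\begin{equation}\label{eq:main}
0\le r_\alpha^2-\big(\E\, g(L_\alpha)\big)^2\le(2+\epsilon)\,\sigma^2\log_+\frac{\alpha r_\alpha}{\sigma}+C_\epsilon\sigma^2 .
\end{equation}
If the $\eta_v$ are i.i.d., the middle term is at least $2\sigma^2\log_+(\alpha r_\alpha/\sigma)-7\sigma^2$, for all $V$ and $\alpha$.
\end{theorem}

The random variable $g(L_\alpha)$ itself stays within $O(\sigma)$ of $r_\alpha$, at all levels at once.

\begin{theorem}\label{thm:conc}
There are absolute constants $C,c>0$ such that, for every field,
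\begin{gather}
\P\big(|g(L_\alpha)-r_\alpha|\ge x\sigma\big)\le Ce^{-cx^2}\quad\mbox{for all }\alpha\in[0,1],\ x\ge0,\label{eq:tail}\\
\E\Big[\sup_{0\le\alpha\le1}|g(L_\alpha)-r_\alpha|\Big]\le C\sigma .\label{eq:unif}
\end{gather}
\end{theorem}

Since $U_\alpha=L_{\alpha'}$ for $\alpha'=\alpha-(M-m)/m$ whenever $\alpha'\in[0,1]$, the bound \eqref{eq:unif} contains \eqref{eq:cdd}. In terms of the depth $\delta=(1-\alpha)m$ we have $r_\alpha^2=2m\delta-\delta^2$. Hence $g(L_\alpha)/r_\alpha\to1$ as soon as $\delta\gg\sigma^2/m$, which is the spacing between the largest values of an i.i.d.\ field.

\begin{remark}
The upper bounds on $g$ above come from the rotation argument of \cite{CDD}, and quantitative upper bounds were already known. Ding, Eldan and Zhai \cite[Section 2.1]{DEZ} bound the upper tail of the maximum of an independent copy $\eta'$ over $U_\alpha$ in terms of $\var M$. They also show that the maximizer of a rotated field typically lies in a level set of $\eta$, an idea we use for Theorem~\ref{thm:conc}. Recently Ota \cite{Ota} proved the sharp inequality $\E(\max_{L_\alpha}\eta'-\eta'_{v^*})^2\le2m\delta$, where $v^*$ maximizes $\eta$, allowing also an arbitrary drift. Our contribution is the matching lower bounds. They show in particular that, without drift, every field attains Ota's bound asymptotically when $\sigma^2/m\ll\delta\ll m$.
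\end{remark}

Combining \eqref{eq:tail} with $g(S)\le\sigma\sqrt{2\log|S|}$ gives a count of near-maximal points.

\begin{coro}
For every field, $0\le\delta\le m$ and $x\ge0$, with probability at least $1-Ce^{-cx^2}$,
\[
\log\big|\{v:\eta_v\ge M-\delta\}\big|\ge\frac1{2\sigma^2}\Big(\sqrt{2m\delta-\delta^2}-x\sigma\Big)_+^2 .
\]
\end{coro}

By \eqref{eq:count} below, i.i.d.\ fields attain this exponent. The corresponding corollary of \cite{CDD} treats $\delta$ of order $m$, while \cite{DEZ} counts nearly orthogonal points, for $\delta\gg\sqrt{\var M}$.

Returning to the sets $U_\alpha$, we next find the second term in \eqref{eq:cdd}. Let
\[
\bar M_\alpha=\E\Big[\max_{v\in V}\big\{\alpha\eta_v+\sqrt{1-\alpha^2}\,\eta'_v\big\}\,\Big|\,\eta\Big].
\]

\begin{theorem}\label{thm:second}
For $0<\alpha<1$ and $\epsilon>0$ there is $C_{\alpha,\epsilon}<\infty$ such that, whenever $m\ge2\sigma$,
\[
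\E\bigg|\,g(U_\alpha)-r_\alpha-\frac{\bar M_\alpha-m}{\sqrt{1-\alpha^2}}\,\bigg|\le\frac{\sigma^2}{r_\alpha}\Big((1+\epsilon)\log\frac m\sigma+C_{\alpha,\epsilon}\Big).
\]
\end{theorem}

A sequence of fields is \emph{superconcentrated} \cite{Chatterjee} if $\var M=o(\sigma^2)$. This property can be read off any one level set.

\begin{coro}
Fix $0<\alpha<1$. A non-degenerate sequence of fields is superconcentrated if and only if $(g(U_\alpha)-r_\alpha)/\sigma\to0$ in probability.
\end{coro}

\begin{proof}
By Theorem~\ref{thm:second}, the latter condition means that $(\bar M_\alpha-m)/\sigma\to0$ in probability. These variables have bounded fourth moments, so it is equivalent to $\var\bar M_\alpha=o(\sigma^2)$. If $M-m=\sum_{j\ge1}M^{(j)}$ is the Wiener chaos expansion, then $\bar M_\alpha-m=\sum_j\alpha^jM^{(j)}$ and $\sum_jj\var M^{(j)}=\E|\nabla M|^2\le\sigma^2$. Thus, for every $k\ge1$,
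\[
\var\bar M_\alpha\le\var M\le\alpha^{-2k}\var\bar M_\alpha+\sigma^2/k .\qedhere
\]
\end{proof}

Behind Theorems~\ref{thm:main} and~\ref{thm:second} is the fact that the values of a field with a large expected maximum are exponentially dense. Let $\B$ be the unit ball of $\R^d$, and $Z$ a standard Gaussian vector in $\R^d$.

\begin{theorem}\label{thm:dense}
Let $\eta_v=\ip Zv$ for $v$ in a finite set $V\subset\B$ with $g(V)\ge w>0$.
\begin{enumerate}[(a)]
\item Let $c_0=1/200$. With probability at least $1-Ce^{-c_0w^2}$, every interval of length $e^{-c_0w^2}$ in $[-c_0w,c_0w]$ contains some $\eta_v$.
\item Let $\zeta\in(0,1)$, $K\ge1$ and $w\ge w_0(\zeta,K)$. For every $1$-Lipschitz function $T$ of $Z$ with $|\E T|\le K$,
\[
\P\Big(\min_{v\in V}|\eta_v-T|\le e^{-(1-\zeta)w^2/2}\Big)\ge1-\zeta .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
When $V$ is a rescaled discrete cube, exponentially small values are familiar from number partitioning \cite{KKLO}. The quantity that we bound using Theorem~\ref{thm:dense} is a Lagrangian duality gap; for the cube such gaps are studied in \cite{BDHT}.
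\end{remark}

\begin{remark}
No constant depends on $|V|$, so \eqref{eq:main}--\eqref{eq:unif} extend to countable $V$ with $0<m<\infty$, for $\alpha\in(0,1)$. Indeed, take finite $V_k\uparrow V$ and $\alpha'<\alpha$. For large $k$ the set $L_\alpha$ of $V_k$ lies in the set $L_{\alpha'}$ of $V$, and any given finite subset of the set $L_\alpha$ of $V$ lies in the set $L_{\alpha'}$ of $V_k$. The bounds are continuous in $\alpha$.
\end{remark}

Two questions are left open.

\medskip\noindent
$\bullet$ Does \eqref{eq:main} hold with $\epsilon=0$? We prove this only in a distributional form, for deterministic levels and non-negative covariances (Remark~\ref{rem:pos}).

\medskip\noindent
$\bullet$ Does the supremum in \eqref{eq:unif} have a Gaussian tail?

\section{Proofs}

By scaling, $\sigma=1$. After merging identical variables we may take $V\subset\B$ and $\eta_v=\ip Zv$, so that the maximizer is a.s.\ unique. The cases $m=0$ and $\alpha=1$ are trivial and are excluded. We use freely that a $1$-Lipschitz function $f$ of $Z$ satisfies $\E e^{\lambda(f-\E f)}\le e^{\lambda^2/2}$ for all real $\lambda$ (see \cite{Ledoux}). Hence $\var f\le1$, both tails of $f-\E f$ are at most $e^{-x^2/2}$, and for $S_i\subseteq V$,
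\begin{equation}\label{eq:union}
g(S_1\cup\dots\cup S_k)\le\max_ig(S_i)+\sqrt{2\log k}\,.
\end{equation}
We write $\sg\xi=\inf\{K>0:\E e^{\xi^2/K^2}\le2\}$. This norm does not increase under conditional expectation.

Let $\eta'_v=\ip{Z'}v$ be an independent copy of $\eta$, and let $\P'$, $\E'$ refer to $Z'$ alone. Write $\alpha=\cos\theta$ and $\beta=\sin\theta$ with $\theta\in(0,\pi/2]$, and $r=r_\alpha=\beta m$. The vectors $Z_X=\alpha Z+\beta Z'$ and $Z_Y=\beta Z-\alpha Z'$ are independent and standard. They define copies $X,Y$ of $\eta$ with
\begin{equation}\label{eq:rot}
X=\alpha\eta+\beta\eta',\qquad \eta=\alpha X+\beta Y,\qquad\eta'=\beta X-\alpha Y .
\end{equation}
Let $M(\theta)$ and $v(\theta)$ be the maximum and the maximizer of $X$, and let $D(\theta)=Y_{v(\theta)}$. Given $X$, this is a centered Gaussian variable of variance at most $1$. As in the Maurey--Pisier proof of Gaussian concentration \cite{Pisier}, $\partial_\theta X=-Y$ gives $M(\theta)-M=-\int_0^\theta D(\phi)\,d\phi$. Note that $\theta\le2\beta$ and $1-\alpha\le\beta$, and that
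\[
\Xi(\theta)=|M-m|+|D(\theta)|+\frac1\theta\int_0^\theta|D(\phi)|\,d\phi\quad\mbox{satisfies}\quad\sg{\Xi(\theta)}\le C .
\]
Finally, to a level $t=t(Z)\le M$ we attach
\begin{equation}\label{eq:gap}
S=\{v:\eta_v\ge t\},\qquad T=\frac{t-\alpha M(\theta)}\beta,\qquad\Gamma=\frac{M(\theta)-\alpha t}\beta-\max_{v\in S}\eta'_v .
\end{equation}
By \eqref{eq:rot}, $\Gamma\ge0$. Also $g(S)=(\bar M_\alpha-\alpha t)/\beta-\E'\Gamma$. The gap $\Gamma$ is estimated in Lemma~\ref{lem:gap}, which rests on Theorems~\ref{thm:conc} and~\ref{thm:dense}; these two are proved without it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t=M-(1-\alpha)m$, so that $S=L_\alpha$. Since $\E t=\alpha m$, we get $\E g(L_\alpha)=r-\E\Gamma\in[0,r]$, and therefore
\[
0\le r^2-(\E g(L_\alpha))^2\le2r\,\E\Gamma .
\]
Here $\beta T=M-M(\theta)+(1-\alpha)(M(\theta)-m)$, so $\sg T\le C$. Now \eqref{eq:main} follows from Lemma~\ref{lem:gap}.

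Suppose next that the field consists of $N$ i.i.d.\ variables. We may assume $\alpha r\ge1$, whence $r\ge1$ and $m\ge2$. Let $\Phi$ be the standard normal distribution function, $\bar\Phi=1-\Phi$, and $\delta=(1-\alpha)m$. The function $\Psi(u)=\bar\Phi(\bar\Phi^{-1}(u)-\delta)$ vanishes at $0$. It is concave, because $\Psi'(u)=\exp(\delta\bar\Phi^{-1}(u)-\delta^2/2)$ is non-increasing. If $M'$ is the maximum of $N-1$ of the variables, then $\E\bar\Phi(M')=1/N$, so
\[
\E|L_\alpha|=N\,\E\Psi(\bar\Phi(M'))\le N\Psi(1/N).
\]
By concavity of $\log\Phi$ we have $\log\Phi(m)\ge\E\log\Phi(M)=-1/N$, so $\bar\Phi(m)\le1/N$. As $\Psi(u)/u$ is non-increasing, the usual bounds on $\bar\Phi$ give
\begin{equation}\label{eq:count}
\E|L_\alpha|\le\frac{\bar\Phi(\alpha m)}{\bar\Phi(m)}\le\frac2\alpha\,e^{r^2/2}.
\end{equation}
For any $a>0$ and any set $S$, we have $g(S)\le a+|S|\int_a^\infty\bar\Phi\le a+|S|e^{-a^2/2}/(2a^2)$. Choose $a^2=r^2-2\log(\alpha r)$, which is at least $r^2/2$. Then $\E g(L_\alpha)\le a+r/a^2$, and the square of the right side is at most $a^2+2\sqrt2+4<a^2+7$.
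\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
For $v\in L_\alpha$, by \eqref{eq:rot},
\[
\beta\eta'_v=X_v-\alpha\eta_v\le\beta r+M(\theta)-M+(1-\alpha)(M-m)\le\beta(r+2\Xi(\theta)).
\]
Thus
\begin{equation}\label{eq:up}
g(L_\alpha)\le r+2\,\E'\Xi(\theta).
\end{equation}
For the converse, let $0<x<r$ and define $\phi\in(0,\theta)$ by $m\sin\phi=r-x$. Applying \eqref{eq:rot} with angle $\phi$ at the point $v=v(\phi)$, we get
\begin{align*}
M-\eta_v-(1-\cos\phi)m&=\cos\phi\,(M-M(\phi))+(1-\cos\phi)(M-m)-\sin\phi\,D(\phi)\\
&\le2\sin\phi\;\Xi(\phi),\\
\eta'_v&=\sin\phi\,M(\phi)-\cos\phi\,D(\phi)\ge r-x-2\Xi(\phi).
\end{align*}
Moreover $m(\cos\phi-\cos\theta)\ge m\tan\phi\,(\sin\theta-\sin\phi)\ge x\sin\phi$. So if $2\Xi(\phi)\le x$, then $v\in L_\alpha$ and $\eta'_v\ge r-2x$. By concentration of $\max_{L_\alpha}\eta'$ under $\P'$, it follows that
\begin{equation}\label{eq:low}
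\mathbf 1\{g(L_\alpha)<r-3x\}\le\P'\big(2\Xi(\phi)>x\big)+e^{-x^2/2}.
\end{equation}
For $x\ge r$ the left side vanishes, since $g\ge0$. Now \eqref{eq:up} and the expectation of \eqref{eq:low} yield \eqref{eq:tail}.

Turning to \eqref{eq:unif}, fix $Z$ and set $B=\sup_\theta\E'\Xi(\theta)\le|M-m|+2\sup_\theta\E'|D(\theta)|$. For $x=8B+2$, the right side of \eqref{eq:low} is at most $1/4+e^{-2}<1$. Hence the supremum in \eqref{eq:unif} is at most $24B+6$. It remains to show that
\begin{equation}\label{eq:LP}
\E\sup_{0\le\alpha<1}f_\alpha^2\le C,\qquad\mbox{where }f_\alpha=\E'\big[D(\theta)^2-|v(\theta)|^2\big].
\end{equation}
We use a square function argument in the manner of Stein \cite{Stein}. Let $\mathcal H_k$ be the $k$-th Wiener chaos of $Z$. Write $v(\theta)v(\theta)^{\top}=G(Z_X)$, where the matrix-valued function $G$ does not depend on $\theta$. Its chaos components $G_k$ satisfy $\sum_k\E\|G_k\|^2\le1$ in Hilbert--Schmidt norm. For a polynomial $h$, two integrations by parts in $Z_Y$ give
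\[
\E[h(Z)f_\alpha]=\beta^2\,\E\ip{\nabla^2h(Z)}{G(Z_X)} .
\]
This vanishes for affine $h$. For $h\in\mathcal H_{k+2}$, the entries of $\nabla^2h$ lie in $\mathcal H_k$ and $\E\|\nabla^2h\|^2=(k+2)(k+1)\E h^2$. The right side then equals $p_k(\alpha)\,\E\ip{\nabla^2h(Z)}{G_k(Z)}$, with $p_k(\alpha)=(1-\alpha^2)\alpha^k$. Consequently $f_\alpha=\sum_{k\ge0}p_k(\alpha)F_k$ in $L^2$, where the $F_k\in\mathcal H_{k+2}$ do not depend on $\alpha$ and $\sum_k(k+2)^{-2}\E F_k^2\le1$.

A smooth function $f$ on $[0,1]$ with $f(1)=0$ satisfies
\[
\sup f^2\le2\int_0^1|ff'|\le I(f):=\int_0^1\Big(\frac{f(\alpha)^2}{1-\alpha}+(1-\alpha)f'(\alpha)^2\Big)d\alpha ,
\]
and a direct computation gives $I(p_k)\le C(k+2)^{-2}$. By orthogonality, each partial sum of the series has $\E I(\sum p_kF_k)=\sum I(p_k)\E F_k^2\le C$. This proves \eqref{eq:LP} for the supremum over any finite set of $\alpha$, and hence over the rationals. Finally, $\alpha\mapsto f_\alpha$ is continuous on $[0,1)$ by dominated convergence, since $Z_X$ has a density under $\P'$ and $G$ is continuous off a null set.
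\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Take $t=\min\{\alpha m,M\}$ in \eqref{eq:gap}. Either $S=U_\alpha$, or $U_\alpha$ is empty and $S$ is a.s.\ a single point. In both cases $g(S)=g(U_\alpha)$, so
\[
g(U_\alpha)-r-\frac{\bar M_\alpha-m}\beta=\frac\alpha\beta(\alpha m-M)_+-\E'\Gamma .
\]
By concentration, $\E(\alpha m-M)_+\le1/((1-\alpha)m)$. Since $|t-\alpha m|\le|M-m|$, we have $\sg T\le C/\beta$, and Lemma~\ref{lem:gap} bounds $\E\Gamma$ as required.
\end{proof}

\begin{lemma}\label{lem:gap}
In \eqref{eq:gap}, suppose that $t$ is a $1$-Lipschitz function of $Z$ and that $\sg T\le K$. Then for every $\epsilon\in(0,1)$,
\[
r\,\E\Gamma\le(1+\epsilon)\log(2+\alpha r)+C(\epsilon,K).
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $K$. Put $\Lambda=\log(2+\alpha r)$ and $\rho=e^{-\Lambda}$. The maximizer $v^*$ of $\eta$ lies in $S$, so $0\le\Gamma\le\beta M(\theta)-\alpha T-\eta'_{v^*}$, and
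\begin{equation}\label{eq:crude}
\sg\Gamma\le C(1+r).
\end{equation}
We may therefore assume that $r$ exceeds a large constant. Let $\ell_v=m(M(\theta)-X_v)$ and $e_v=(\eta_v-t)/\beta$. By \eqref{eq:rot},
\begin{equation}\label{eq:min}
e_v=Y_v-T-\frac{\alpha\ell_v}r,\qquad r\Gamma=\min\{\ell_v+\alpha re_v: v\in V,\ e_v\ge0\}.
\end{equation}

For $1\le s\le r^2$, the set $\{v:\ell_v\le s\}$ is the level set $L_{1-s/m^2}$ of the field $X$. Split it into at most $s+1$ classes according to the value of $\lfloor\ell_v\rfloor$. Let $A$ be a class with the largest $g$, and let $j\le s$ be its value. Both depend only on $X$. By \eqref{eq:tail} and \eqref{eq:union},
\begin{equation}\label{eq:A}
\P\Big(g(A)\le\sqrt{2s-s^2/m^2}-\sqrt{2\log(s+1)}-x\Big)\le Ce^{-cx^2}.
\end{equation}
Set $T^*=T+\alpha(j+1)/r+\rho/2$. If $v\in A$ and $|Y_v-T^*|\le\rho/2$, then $0\le e_v\le\rho+\alpha/r$. As $\alpha r\rho\le1$, we see from \eqref{eq:min} that
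\begin{equation}\label{eq:hit}
\P(r\Gamma>s+2)\le\P\Big(\min_{v\in A}|Y_v-T^*|>\rho/2\Big).
\end{equation}
We bound the right side by applying Theorem~\ref{thm:dense} to $\{Y_v:v\in A\}$, conditionally on $Z_X$.

First let $C_1\Lambda\le s\le c_1r^2$ and $w=\sqrt s/2$. If $C_1$ is large and $c_1$ is small, then $e^{-c_0w^2}\le\rho$ and $(s+1)/r+\rho\le c_0w/2$, while $\P(g(A)<w)\le Ce^{-cs}$ by \eqref{eq:A}. Also $\P(|T|>c_0w/2)\le Ce^{-cs}$. Outside these two events, $g(A)\ge w$ and the interval of length $\rho$ centered at $T^*$ lies in $[-c_0w,c_0w]$. Theorem~\ref{thm:dense}(a) thus gives $\P(r\Gamma>s+2)\le Ce^{-cs}$. Since $r$ is large, $s=c_1r^2$ is admissible. On the event $\{r\Gamma>c_1r^2+2\}$ we use \eqref{eq:crude} and Cauchy--Schwarz, and we obtain
\begin{equation}\label{eq:L2}
\E(r\Gamma)^2\le C\Lambda^2+Cr^4e^{-cr^2}\le C\Lambda^2 .
\end{equation}
This proves the lemma for bounded $\Lambda$.

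Now fix $0<\zeta\le\epsilon/4$, and take $s=(1+\epsilon)\Lambda$ and $w=\sqrt{(2+\epsilon)\Lambda}$. Since $m\ge r\ge e^\Lambda-2$, for all $\Lambda\ge\Lambda_0(\epsilon,\zeta,K)$ we have $s+1\le r$, and $\P(g(A)<w)\le\zeta$ by \eqref{eq:A}. We also have
\[
e^{-(1-\zeta)w^2/2}\le e^{-(1+\epsilon/8)\Lambda}\le\rho/2 .
\]
Because $Z=\alpha Z_X+\beta Z_Y$, the variable $T^*$ is a $1$-Lipschitz function of $Z_Y$ for fixed $Z_X$. By Markov's inequality, $|\E[T^*\mid Z_X]|\le C/\zeta$ with probability at least $1-\zeta$. Increasing $\Lambda_0$, we conclude from Theorem~\ref{thm:dense}(b) and \eqref{eq:hit} that $\P(r\Gamma>s+2)\le3\zeta$. By \eqref{eq:L2},
\[
r\,\E\Gamma\le(1+\epsilon)\Lambda+2+C\sqrt\zeta\,\Lambda .
\]
Choosing $\zeta$ with $C\sqrt\zeta\le\epsilon$ gives the claim with $2\epsilon$ in place of $\epsilon$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
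(a) We may assume that $w=g(V)$ and, adjusting $C$, that $w$ is large. Let $\xi,\xi'$ be further independent standard Gaussian variables, and set
\[
\tilde X_v=(\eta'_v+\xi')/\sqrt2,\qquad\tilde Y_v=(\eta_v-\xi)/\sqrt2 .
\]
These are independent copies of a field with covariances in $[0,1]$ and expected maximum $\tilde w=w/\sqrt2$. Put $\rho=e^{-c_0w^2}/6$, $q=\tilde w/2$ and $\lambda=2\tilde w/\rho^2$. For large $w$ we have $\log(1+\lambda q)/(2q)\le\tilde w/4$. If $\min_v|\tilde Y_v|>\rho$ and $\max_v\tilde X_v\le3\tilde w/2$, then $\max_v\{\tilde X_v-\lambda\tilde Y_v^2/2\}\le q$. So Lemma~\ref{lem:comp} below gives
\[
\P\big(\min_v|\tilde Y_v|>\rho\big)\le\P\big(\max_v\tilde X_v>\tfrac32\tilde w\big)+\P\big(\max_v\tilde X_v\le\tfrac34\tilde w\big)\le2e^{-w^2/64}.
\]
Suppose that some interval as in (a) contains no $\eta_v$. Given $\eta$, the variable $\xi$ falls in its middle half with probability at least $e^{-w^2/199}/6$, and in that case $\min_v|\tilde Y_v|>\rho$. Hence such an interval exists with probability at most $12e^{w^2/199-w^2/64}\le12e^{-c_0w^2}$.

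(b) Put $\tau=\sqrt{c_0}\,\zeta/8$. Let $W$ be a maximal subset of $V$ with pairwise distances larger than $\tau$. The sets $V_u=\{v\in V:|v-u|\le\tau\}$, $u\in W$, cover $V$.

Suppose first that $g(V_u)\ge\zeta w/8$ for some $u$. We apply (a) to $(V_u-u)/\tau\subset\B$, with $w/\sqrt{c_0}$ in place of $w$. With probability at least $1-Ce^{-w^2}$, every interval of length $\tau e^{-w^2}$ within distance $\tau\sqrt{c_0}\,w$ of $\eta_u$ contains some $\eta_v$. As $\E|T-\eta_u|\le K+2$, the claim follows for large $w$.

Otherwise \eqref{eq:union} gives $\log|W|\ge(1-\zeta/4)w^2/2$. Let $J=\lceil2/\zeta\rceil$ and define $b$ by $b^J=e^{(1-\zeta)w^2/2}$. Then
\begin{equation}\label{eq:stock}
|W|\ge e^{\zeta w^2/8}\,b^{J+1},
\end{equation}
and we may assume $b\ge2$. We reveal $Z$ in $J$ stages, learning the target $T$ more accurately at each. Write $Z=\sum_{j=1}^Ja_jZ_j$ with independent standard Gaussian vectors $Z_j$, where $a_j=b^{1-j}$ for $j\ge2$ and $a_1\in[1/2,1]$ is determined by $\sum a_j^2=1$. Let
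\[
T_j=\E[T\mid Z_1,\dots,Z_j],\qquad\Delta^j_v=\E[\eta_v-T\mid Z_1,\dots,Z_j].
\]
Starting from $W_0=W$, define $W_j=\{v\in W_{j-1}:|\Delta_v^j|\le b^{-j}\}$. It suffices to show that $W_J\ne\emptyset$ with probability at least $1-\zeta$. We have
\[
\Delta^j_v/a_j=\ip{Z_j}v+\Delta_v^{j-1}/a_j-y_j,\qquad y_j=(T_j-T_{j-1})/a_j .
\]
Here $|\Delta_v^{j-1}/a_j|\le2K$ for $v\in W_{j-1}$, and $b^{-j}/a_j\ge1/b$. Given $Z_1,\dots,Z_{j-1}$, the variable $y_j$ is a centered $1$-Lipschitz function of $Z_j$. Hence $|y_j|\le K':=2K+\sqrt{2J/\zeta}$ with conditional probability at least $1-\zeta/(2J)$.

Let $\kappa,n_0$ be given by Lemma~\ref{lem:count} below for the parameters $\tau$, $K'$ and $\zeta/(2J)$. On the event $|W_{j-1}|\ge n_0b^2$, we then have $|W_j|\ge\kappa|W_{j-1}|/b$ with conditional probability at least $1-\zeta/J$. By \eqref{eq:stock}, $|W|(\kappa/b)^{J-1}\ge n_0b^2$ for large $w$. So all $J$ stages succeed with probability at least $1-\zeta$.
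\end{proof}

The next lemma is proved by the smoothing used for inequalities of Slepian type \cite{Kahane}, except that we deform the event and keep the covariance fixed.

\begin{lemma}\label{lem:comp}
Let $X,Y$ be independent copies of a mean zero Gaussian field on a finite set, with covariances $R_{uv}\in[0,1]$. For all $q,\lambda>0$,
\[
\P\Big(\max_v\big\{X_v-\tfrac\lambda2Y_v^2\big\}\le q\Big)\le\P\Big(\max_vX_v\le q+\frac{\log(1+\lambda q)}{2q}\Big).
\]
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and a smooth non-increasing function $f$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\epsilon,\infty)$. For $0\le\mu\le\lambda$, let
\[
q_\mu=q+\frac1{2q}\log\frac{1+\lambda q}{1+\mu q},\qquad H_v=X_v-\frac\mu2Y_v^2-q_\mu,\qquad F=\prod_vf(H_v).
\]
Write $F_v$, $F_{uv}$ for the partial derivatives of $F$ in the variables $H_v$. Then $F_v\le0$, and $F_{uv}\ge0$ for $u\ne v$. Gaussian integration by parts gives
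\[
\E[X_vY_v^2F_v]=\sum_uR_{uv}\E[Y_v^2F_{uv}],\qquad
\E[Y_v^2F_v]=R_{vv}\E F_v-\mu\sum_uR_{uv}\E[Y_uY_vF_{uv}].
\]
Combining these, summing over $v$ and symmetrizing, we find
\[
\sum_v\E\big[\big((1+\mu X_v)Y_v^2-R_{vv}\big)F_v\big]=\frac\mu2\sum_{u\ne v}R_{uv}\,\E\big[(Y_u-Y_v)^2F_{uv}\big]\ge0 .
\]
Where $F_v\ne0$ we have $X_v\ge q_\mu\ge q$. Since $F_v\le0$, the left side can only increase when $1+\mu X_v$ is replaced by $1+\mu q$ and $R_{vv}$ by $1$. Therefore
\[
\frac{d}{d\mu}\E F=-\frac1{2(1+\mu q)}\sum_v\E\big[\big((1+\mu q)Y_v^2-1\big)F_v\big]\le0 .
\]
At $\mu=\lambda$, $\E F$ is at least the left side of the claim. At $\mu=0$ it is at most $\P(\max_vX_v\le q_0+\epsilon)$. Let $\epsilon\downarrow0$.
\end{proof}

\begin{remark}\label{rem:pos}
Suppose that $\eta$ has covariances in $[0,1]$. For $t,u>0$ put $R=\sqrt{t^2+u^2}$ and $\gamma=\max\{t/u,u/t\}$. Then
\[
\P\Big(M>R+\frac{1+\log(1+\gamma^2R^2)}{2R}\Big)\le\P\big(\exists v:\ \eta_v\ge t,\ \eta'_v\ge u\big)\le\P(M\ge R).
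\]
For bounded $\gamma$ and large $R$, the squares of the two thresholds differ by $2\log R+O(1)$, with no $\epsilon$. To prove this, use \eqref{eq:rot} with $\alpha=t/R$. The two inequalities at $v$ imply $X_v\ge R$, and they hold if $X_v-R\ge\gamma|Y_v|$. Now $\gamma|Y_v|\le\frac\lambda2Y_v^2+\frac1{2R}$ for $\lambda=\gamma^2R$. Apply Lemma~\ref{lem:comp} with $q=R+\frac1{2R}$, noting that $\log(1+\lambda q)/q$ decreases in $q$.
\end{remark}

The last lemma uses Berman's Fourier approach to occupation densities \cite{Berman}.

\begin{lemma}\label{lem:count}
Given $\tau,\zeta\in(0,1)$ and $K\ge1$, there are $\kappa\in(0,1)$ and $n_0\ge1$ with the following property. Let $b\ge1$, let $W\subset\B$ consist of $n\ge n_0b^2$ points at pairwise distances larger than $\tau$, and let $x_v\in[-K,K]$ for $v\in W$. Then with probability at least $1-\zeta$,
\[
\big|\{v\in W:|\ip Zv+x_v-y|\le1/b\}\big|\ge\kappa n/b\qquad\mbox{for all }y\in[-K,K].
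\]
\end{lemma}

\begin{proof}
The matrix $\Sigma=n^{-1}\sum_{v\in W}vv^\top$ has trace at most $1$. For an integer $k$ to be chosen, let $P$ be the orthogonal projection onto the span of its eigenvectors with eigenvalue larger than $1/k$, and let $Q=I-P$. Then $P$ has rank at most $k$, and
\begin{equation}\label{eq:pca}
n^{-2}\sum_{u,v}\ip{Qu}{Qv}^2=\operatorname{tr}\big((Q\Sigma Q)^2\big)\le1/k .
\end{equation}
The probability density $h(x)=b(1-b|x|)_+$ has Fourier transform $0\le\hat h\le1$, with $\int\hat h=2\pi b$. Define
\[
f(y)=\frac1n\sum_vh(\ip Zv+x_v-y),\qquad\chi(\omega)=\frac1n\sum_ve^{i\omega(\ip Zv+x_v)},
\]
and let $\bar f$, $\bar\chi$ be their conditional expectations given $PZ$. It suffices to show that $f\ge\kappa$ on $[-K,K]$ with probability at least $1-\zeta$.

By separation, $\E|\chi-\bar\chi|^2\le\E|\chi|^2\le n^{-1}+e^{-\omega^2\tau^2/2}$. Computing the conditional variance and using \eqref{eq:pca}, we also have
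\[
\E|\chi-\bar\chi|^2\le\frac1{n^2}\sum_{u,v}\Big|e^{-\omega^2|Qu-Qv|^2/2}-e^{-\omega^2(|Qu|^2+|Qv|^2)/2}\Big|\le\frac{\omega^2}{n^2}\sum_{u,v}|\ip{Qu}{Qv}|\le\frac{\omega^2}{\sqrt k}.
\]
Fourier inversion now gives
\begin{equation}\label{eq:fourier}
\E\sup_y|f(y)-\bar f(y)|\le\frac b{\sqrt n}+\int_\R\min\big\{|\omega|k^{-1/4},\,e^{-\omega^2\tau^2/4}\big\}\,d\omega .
\end{equation}
The integral depends only on $k$ and $\tau$, and it tends to $0$ as $k\to\infty$.

It remains to bound $\bar f$ from below. The points with $|Qv|\le\tau/4$ have $(\tau/2)$-separated images under $P$. So there are at most $(1+4/\tau)^k$ of them, which is at most $n/4$ once $n_0\ge4(1+4/\tau)^k$. With probability at least $1-\zeta/2$ we have $n^{-1}\sum_v\ip{PZ}v^2\le2/\zeta$, and then at most $n/4$ points have $|\ip{PZ}v|>\sqrt{8/\zeta}$.

Consider any of the remaining points, of which there are at least $n/2$, and any $|y|\le K$. Given $PZ$, the variable $\ip Zv+x_v-y$ is Gaussian, with standard deviation in $[\tau/4,1]$ and mean at most $2K+\sqrt{8/\zeta}$ in absolute value. Its density on $[-1,1]$ is thus at least $4\kappa$, for some $\kappa=\kappa(\tau,K,\zeta)\in(0,1)$ that does not depend on $k$. Hence $\bar f\ge2\kappa$ on $[-K,K]$ with probability at least $1-\zeta/2$. Choose $k$, and then $n_0$, so that the right side of \eqref{eq:fourier} is at most $\kappa\zeta/2$. Markov's inequality completes the proof.
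\end{proof}

\end{document}
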